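\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tsp}{\mathrm{SubsetTSP}}
\newcommand{\smt}{\mathrm{StTree}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Subset TSP and Steiner Tree Beyond Similarly Sized Objects:\\
Approximation Schemes for String Graphs, Hardness for Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Subset TSP and Steiner Tree on intersection graphs of arbitrary connected objects in the plane, known as string graphs. Kisfaludi-Bak and Marx [STOC'26] gave approximation schemes for fat objects of similar size, and left open the case of disks of arbitrary radii. We prove the following, where $T$ is the terminal set and $C$ is an absolute constant.
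\begin{enumerate}
\item On every string graph, a Subset TSP tour of length at most $(1+\eps)\mathrm{OPT}+C|T|$ can be found in time $2^{\poly(1/\eps)}n^{O(1)}$.
\item The same guarantee can be achieved for Steiner Tree in time $f(\eps)n^{O(1)}$.
\item Subset TSP is APX-hard on disk graphs, even if only two radii occur and every vertex is a terminal.
\end{enumerate}
The third result answers the question of Kisfaludi-Bak and Marx for Subset TSP in the negative, for both disks and pseudodisks. It also shows that an additive term linear in $|T|$ cannot be avoided, already for disks.
\end{abstract}

\section{Introduction}

Subset TSP asks for a shortest closed walk through a set $T$ of terminals, and Steiner Tree asks for a smallest tree containing $T$. Both problems are APX-hard in general graphs. In planar graphs both have an \emph{efficient polynomial-time approximation scheme} (EPTAS), that is, a $(1+\eps)$-approximation in time $f(\eps)n^{O(1)}$. This was shown by Klein~\cite{Klein06} and by Borradaile, Klein, and Mathieu~\cite{BKM}. Their algorithms first find a \emph{spanner}, a subgraph of size $f(\eps)\mathrm{OPT}$ that contains a near-optimal solution. They then contract a small part of it to reach bounded treewidth.

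Geometric intersection graphs are also two-dimensional, but they contain large cliques, and their paths can cross without sharing a vertex. Kisfaludi-Bak and Marx recently overcame these difficulties for objects of comparable size.

\begin{theorem}[Similarly sized fat objects \cite{KM}]\label{thm:KM}
Subset TSP and Steiner Tree have an EPTAS on intersection graphs of similarly sized connected fat polygons, and on intersection graphs of similarly sized disks.
\end{theorem}

They also showed that both problems become APX-hard if any of the three assumptions is dropped. Their hard instances with objects of different sizes use a tailor-made polygon for each large object. They singled out disks of arbitrary radii, and pseudodisks, as the cases that neither their algorithms nor their lower bounds reach. There were reasons to expect an approximation scheme here: disk graphs have one for problems such as Independent Set and Vertex Cover~\cite{EJS}.

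At the other end of the spectrum are \emph{string graphs}, the intersection graphs of arbitrary connected objects. Davies~\cite{Davies} and Chang, Conroy, Tan, and Zheng~\cite{CCTZ} proved that their metrics are planar up to a constant factor. The latter authors also obtained a finer approximation.

\begin{theorem}[Planar emulators \cite{CCTZ}]\label{thm:CCTZ}
For every string graph $G$ and small $\eps>0$, one can compute a weighted planar graph $H$ with $V(G)\subseteq V(H)$ and $\dist_G\le\dist_H\le(1+\eps)\dist_G+O(\eps^{-4}\log^{17}n)$ on $V(G)$.
\end{theorem}

Running Klein's algorithm on $H$ gives a tour of length $(1+\eps)\mathrm{OPT}+O(\eps^{-4}\log^{17}n)|T|$. To our knowledge, this was the best guarantee of this form for string graphs.

\subsection{Our results}

We show that the right additive term is $\Theta(|T|)$, and that for Subset TSP it is needed already for disks. All graphs are unweighted and given with a representation, whose size is $n$. Below, $C$ is an absolute constant; in particular it does not depend on $\eps$.

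\begin{theorem}[Subset TSP on string graphs]\label{thm:tsp}
Given $\eps>0$, a string graph $G$, and terminals $T\subseteq V(G)$:
\begin{enumerate}
\item (Spanner) In polynomial time we can find a subgraph $G'$ with at most $\poly(1/\eps)\tsp(G,T)$ vertices such that $\tsp(G',T)\le(1+\eps)\tsp(G,T)+C|T|$.
\item (Algorithm) In time $2^{\poly(1/\eps)}n^{O(1)}$ we can find a tour of length at most $(1+\eps)\tsp(G,T)+C|T|$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Steiner Tree on string graphs]\label{thm:steiner}
Both parts of Theorem~\ref{thm:tsp} hold for Steiner Tree, with spanner size $f(\eps)\smt(G,T)$ and running time $f(\eps)n^{O(1)}$ for a computable function $f$.
\end{theorem}

So no assumption on shape or size is needed for a $(1+O(\eps))$-approximation once $\mathrm{OPT}\ge|T|/\eps$. All the hardness comes from terminals that are a few hops apart. Our lower bound shows that disks can already create this hardness.

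\begin{theorem}[APX-hardness on disk graphs]\label{thm:hard}
There is a constant $\gamma>0$ for which the following is NP-hard. Given a set of disks with only two distinct radii, with intersection graph $G$, distinguish between the cases:
\begin{enumerate}[label=(\alph*)]
\item $G$ has a Hamiltonian cycle;
\item every closed walk visiting all vertices of $G$ has length at least $(1+\gamma)|V(G)|$.
\end{enumerate}
\end{theorem}

Unless $\mathrm{P}=\mathrm{NP}$, there is therefore no PTAS for TSP or Subset TSP on disk graphs or pseudodisk graphs. The number of radii is optimal, since Theorem~\ref{thm:KM} gives an EPTAS for one radius. Theorem~\ref{thm:hard} also rules out the guarantee $(1+\gamma/3)\mathrm{OPT}+\gamma|T|/3$, so Theorem~\ref{thm:tsp} is tight up to the value of $C$. Theorem~\ref{thm:steiner} is tight in the same sense, because the APX-hard Steiner Tree instances on split graphs in~\cite{KM} are string graphs with optimum $\Theta(|T|)$.

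\subsection{Organization}

Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:spanner} constructs the spanner, and Section~\ref{sec:contract} proves Theorems~\ref{thm:tsp} and~\ref{thm:steiner}. Section~\ref{sec:pcp} proves the form of the PCP theorem that our reduction needs, and Section~\ref{sec:lower} proves Theorem~\ref{thm:hard}. The last two sections can be read independently of the algorithms.

\section{Overview}\label{sec:overview}

\subsection{Approximation schemes for string graphs}

\paragraph*{Earlier techniques.}
Klein~\cite{Klein06} starts from a tree on the terminals and repeatedly adds shortcuts, obtaining a plane \emph{skeleton}. Each shortcut cuts off a face with a northern and a southern side, and the two sides are then linked by \emph{columns}. Kisfaludi-Bak and Marx~\cite{KM} carry this out in intersection graphs, where every rerouting costs a constant number of extra edges. This cost is harmless for long subpaths. To handle short subpaths, they keep the whole $O(1/\eps)$-neighborhood of the skeleton. That neighborhood is small only because the objects are fat and of similar size.

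\paragraph*{(NEW) Hubs instead of neighborhoods.}
We give each vertex near the skeleton a set of $\poly(1/\eps)$ \emph{hubs}, such that every short path passes close to a common hub of its two ends. The hubs come from weak coloring numbers of the planar approximation of~\cite{Davies,CCTZ}. This approximation distorts distances by a constant factor, but we use it only to locate hubs, and we measure all lengths in $G$. The same hubs let us lift a planar contraction decomposition without the degree bound required in~\cite{KM}.

\paragraph*{(NEW) One spanner for both problems.}
By a theorem of Borchers and Du~\cite{BD}, it suffices to preserve Steiner trees on at most $k$ terminals. We do this directly inside each face, without a mortar graph. The case $k=2$ gives the spanner for Subset TSP.

\subsection{APX-hardness on disk graphs}

\paragraph*{(NEW) Letting wires cross.}
We represent each wire of a reduction by large disks. Wires cross, so these disks meet many objects that they are not meant to meet. We split the wires into classes, and arrange that a large disk meets a port of another wire only if that port has a lower class. Counting degrees class by class then shows that a short tour uses few unwanted edges. The loss is proportional to the number of classes, so this number must be constant. We show that disks can realize any class whose wires have the same order at both ends.

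\paragraph*{(NEW) Hard formulas with few classes.}
We thus need a gap version of 3-SAT whose incidence graph is a union of $O(1)$ order-preserving matchings. Expanders of this kind exist by a theorem of Bourgain and Yehudayoff~\cite{BY}, and Dvir and Wigderson~\cite{DW} observed that replacement-type products preserve this structure. We follow the proof-composition scheme of Arora et al.~\cite{ALMSS}, but make every query a translation, since translations of $\mathbb{Z}^m$ preserve the lexicographic order. This is possible because we store the data in the top-degree part of a polynomial, which translations leave unchanged.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs and problems.}
We write $\tsp(G,T)$ for the minimum length of a closed walk visiting $T$, and $\smt(G,T)$ for the minimum number of edges of a tree containing $T$. In weighted graphs these denote minimum weights. We assume that $G$ is connected and $|T|\ge2$, so $|T|-1\le\smt(G,T)\le\tsp(G,T)$.

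\paragraph*{String graphs.}
A string graph $G$ is represented by a plane \emph{host graph} $X$ and a connected subgraph of $X$, called a \emph{region}, for each vertex of $G$. Two vertices are adjacent if their regions share a vertex. We identify vertices of $G$ with their regions. For polygons or disks, such a representation is obtained from the arrangement. We may assume that every vertex and edge of $X$ lies in a region. By adding pendant edges, we may also assume that each terminal $t$ contains a host vertex $x_t$ that lies in no other region.

\paragraph*{Known results.}
Fix a linear order on the vertices of a graph. A vertex $w$ is \emph{weakly $r$-reachable} from $u$ if $w$ is the smallest vertex on some $u$--$w$ path of length at most $r$.

\begin{theorem}[\cite{Davies,CCTZ}]\label{thm:qi}
There is a constant $c$ such that, given a string graph $G$, one can compute in polynomial time a planar graph $\Gamma$ on $V(G)$ with $\dist_G/c\le\dist_\Gamma\le c\cdot\dist_G$.
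\end{theorem}

\begin{theorem}[\cite{wcol}]\label{thm:wcol}
For a planar graph, one can compute in polynomial time a vertex order in which $O(r^3)$ vertices are weakly $r$-reachable from each vertex, for every $r\ge1$.
\end{theorem}

\begin{theorem}[\cite{Klein08,DHM}]\label{thm:cd}
Given $\kappa\ge2$, the edges of a planar graph can be partitioned in polynomial time into $\kappa$ sets such that contracting any one of them gives treewidth $O(\kappa)$.
\end{theorem}

\begin{theorem}[\cite{BD}]\label{thm:bd}
Let $k=2^{\lceil1/\eps\rceil}$. There are sets $U_i\subseteq T$ of size at most $k$ that form a connected hypergraph on $T$ and satisfy $\sum_i\smt(G,U_i)\le(1+\eps)\smt(G,T)$.
\end{theorem}

In Theorem~\ref{thm:bd} we may drop redundant elements until the sets form a hypertree. Then $\sum_i|U_i|\le2|T|$.

\section{A spanner for string graphs}\label{sec:spanner}

In this section and the next, $O(\cdot)$ hides absolute constants only. Fix $\eps\in(0,1)$ and $k\ge2$, and let $D=\lceil1/\eps\rceil$ and $\sigma=\smt(G,T)$. The \emph{hop graph} of a set $S\subseteq V(G)$ has vertex set $S$, and an edge $uv$ of weight $\dist_G(u,v)$ whenever $\dist_G(u,v)\le D+1$. The goal of this section is the following theorem.

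\begin{theorem}\label{thm:spanner}
In time $(k/\eps)^{O(k)}n^{O(1)}$ we can find a set $S\supseteq T$ of size $(k/\eps)^{O(k)}\sigma$ whose hop graph $K_0$ satisfies, for every $U\subseteq T$ with $|U|\le k$,
\[\smt(K_0,U)\le(1+O(\eps))\smt(G,U)+O(|U|).\]
\end{theorem}

\subsection{Measuring walks in the host graph}

A \emph{cover} of a walk $Q$ in $X$ splits it into consecutive pieces and assigns to each piece a region containing it. The \emph{norm} $\nm Q\ge1$ is the minimum number of pieces. It does not increase if we pass to a subwalk or delete a closed subwalk. We use three further properties.
\begin{description}
\item[(N1)] $\nm{Q_1Q_2}\le\nm{Q_1}+\nm{Q_2}\le\nm{Q_1Q_2}+1$.
\item[(N2)] Any two regions containing the two ends of $Q$ are at distance at most $\nm Q+1$ in $G$. Conversely, a path of length $\ell$ in $G$ gives a walk of norm at most $\ell+1$ between any two host vertices of its end regions.
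\item[(N3)] If a subwalk $Q'$ starts in piece $i$ and ends in piece $j$ of an optimal cover of $Q$, then $j-i\le\nm{Q'}+1$.
\end{description}
The first two follow from the definition. If the third failed, replacing the $j-i-1$ intermediate pieces by an optimal cover of $Q'$ would give a smaller cover of $Q$. Walks of minimum norm can be found by a shortest path computation on pairs consisting of a host vertex and a region containing it.

\subsection{Building the skeleton}

The skeleton is a connected subgraph of $X$. A \emph{corner} of one of its faces is an occurrence of a vertex on the boundary walk. A \emph{chord} of a face is a walk in $X$ that starts and ends at corners and otherwise lies in the open face.

Order the terminals $t_1,t_2,\dots$ along a $2$-approximate tour, and start from the single vertex $x_{t_1}$. For each $i\ge2$, take a path of norm at most $\dist_G(t_i,t_{i-1})+1$ from $x_{t_i}$ to $x_{t_{i-1}}$, and add its part up to the first vertex already in the skeleton. By (N1), adding a path $Q$ increases the norm of the boundary walk by at most $2\nm Q+1$. We obtain a tree whose boundary walk $B_0$ has norm $O(\sigma)$. Its only face is \emph{active}.

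Let $B$ be the boundary walk of the active face, read from a fixed starting corner. The \emph{arc} of a chord $P$ is the subwalk $A$ of $B$ between its two corners. We call $P$ a \emph{shortcut} if
\[\nm A>(1+\eps)\nm P+2.\]
While a shortcut exists, choose one whose arc has the fewest edges. Among the chords with these two corners, take $P$ of minimum norm, with no repeated inner vertices, and add it to the skeleton. Write $B=B_1AB_2$. The face splits into a \emph{strip}, bounded by $A$ and $P$, and a new active face with boundary walk $B_1PB_2$. Strips are never split again.

By (N1), the norm of the active boundary decreases by at least $\nm A-\nm P-2>\eps\nm P$. Hence $\nm A$ is at most $1+3/\eps$ times this decrease, and
\begin{equation}\label{eq:strips}
\sum_{\text{strips}}\nm A=O(\sigma/\eps).
\end{equation}

In a strip, the corners along $P$, including the two at its ends, are \emph{northern}. The other corners are \emph{southern}. We write $A[x,x']$ and $P[y,y']$ for the subwalks between two corners, in either order.

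\begin{lemma}[Strip properties]\label{lem:strip}
Consider chords of a strip.
\begin{enumerate}[label=(\roman*)]
\item If $Q$ joins southern corners $x,x'$, then $\nm{A[x,x']}\le(1+\eps)\nm Q+2$.
\item If $Q$ joins northern corners $y_1,y_2$, then $\nm{P[y_1,y_2]}\le\nm Q+2$.
\item If $Q_i$ goes from a southern corner $x_i$ to a northern corner $y_i$ for $i=1,2$, then $\nm{P[y_1,y_2]}\le\nm{Q_1}+\nm{Q_2}+\nm{A[x_1,x_2]}+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the active face just before $P$ was added. In (i), $Q$ is a chord of this face whose arc is a proper subwalk of $A$, so it is not a shortcut.

Parts (ii) and (iii) are trivial if $y_1=y_2$. So let $y_1$ precede $y_2$, and write $P=P_1P_0P_2$ with $P_0=P[y_1,y_2]$. By (N1),
\begin{equation}\label{eq:three}
\nm{P_0}\le\nm P+2-\nm{P_1}-\nm{P_2}.
\end{equation}
In (ii), $P_1QP_2$ is a chord with the same corners as $P$. Thus $\nm P\le\nm{P_1}+\nm Q+\nm{P_2}$, and \eqref{eq:three} gives the claim.

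In (iii), both $P_1Q_1^{-1}$ and $Q_2P_2$ are chords. Their arcs are the prefix of $A$ ending at $x_1$ and the suffix of $A$ starting at $x_2$, so neither is a shortcut. These two arcs and $A[x_1,x_2]$ cover $A$. Therefore
\[(1+\eps)\nm P+2<\nm A\le(1+\eps)\big(\nm{P_1}+\nm{Q_1}+\nm{Q_2}+\nm{P_2}\big)+4+\nm{A[x_1,x_2]}.\]
Dividing by $1+\eps$ and using \eqref{eq:three} gives the claim.
\end{proof}

\subsection{Columns and forks}

Put $T$ into $S$. Fix optimal covers of $A$ and $P$ for every strip, and of the boundary walk of the last active face, and put their regions into $S$. Now every skeleton vertex lies in a region of $S$.

Let $\theta=\eps/k$ and fix a strip. The \emph{height} $h(x)$ of a southern corner $x$ is the minimum norm of a chord from $x$ to a northern corner. Fix such a chord, and call its northern end the \emph{foot} of $x$. Process the southern corners of height at most $2\nm A$ by increasing height. Declare $x$ a \emph{column} unless some earlier column $s$ satisfies $\nm{A[s,x]}\le\theta h(x)+1$.

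Any two columns $s,s'$ satisfy $\nm{A[s,s']}-1>\theta\max(h(s),h(s'))$. Applying this to consecutive columns along $A$ and using (N1), the heights of the columns sum to $O(\nm A/\theta)$.

Let $s$ be a column of height $h$ with foot $z$. In the cover of $A$, start at a piece containing $s$ and \emph{mark} the region of every $\lceil\theta h\rceil$-th piece, going up to $10h/\theta$ pieces in both directions. Do the same in the cover of $P$, starting at $z$. This gives $O(1/\theta^2)$ marks, including the two starting regions. For every set of at most $k$ marks of $s$, compute a minimum Steiner tree in $G$ by the algorithm of~\cite{DreyfusWagner}, and add its vertices to $S$.

Each of these trees has $O(h/\theta)$ vertices. With \eqref{eq:strips}, this gives $|S|\le(k/\eps)^{O(k)}\sigma$ and the claimed running time.

A \emph{fork} in a face is a tree mapped into $X$, edges to edges, so that its leaves go to corners and all its other points go into the open face. Its \emph{weight} is the sum of the norms of its maximal paths without inner branch vertices. A chord is a fork with two leaves.

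\begin{lemma}\label{lem:fork}
For every fork of weight $\delta$ with $j\le k$ leaves, $G[S]$ has a connected subgraph with at most $(1+O(\eps))\delta+O(j)$ edges in which each leaf of the fork lies in some region.
\end{lemma}

\begin{proof}
Any two leaves are joined by a chord of norm at most $\delta$. The last active face has no shortcuts. In that face, by (N3), we can use the part of the boundary cover between the first and the last leaf. The same works in a strip if all leaves are southern or all are northern, by Lemma~\ref{lem:strip}(i) and (ii). If $\delta>2\nm A$, we use the entire covers of $A$ and $P$.

So assume that the fork has leaves of both kinds and $\delta\le2\nm A$. Every southern leaf $x$ has $h(x)\le\delta$. Hence there is a column $s(x)$, possibly $x$ itself, with
\[h(s(x))\le\delta\qquad\text{and}\qquad\nm{A[s(x),x]}\le\theta\delta+1.\]

\emph{Case 1: $h(s(x))\le\theta\delta$ for every southern leaf $x$.}
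Connect each $x$ to $s(x)$ along the cover of $A$, and then to the foot of $s(x)$ by the shortest path between the two starting marks. This takes at most $j(2\theta\delta+O(1))\le2\eps\delta+O(j)$ edges.

It remains to connect these feet and the northern leaves along $P$. We claim that the subwalk of $P$ between any two of them has norm at most $(1+O(\eps))\delta+O(1)$.
\begin{itemize}
\item For two northern leaves, this is Lemma~\ref{lem:strip}(ii).
\item For the foot of $s(x)$ and a northern leaf $y$, apply Lemma~\ref{lem:strip}(iii) to the chord from $s(x)$ to its foot and the chord from $x$ to $y$.
\item For the feet of $s(x)$ and $s(x')$, apply Lemma~\ref{lem:strip}(iii) to the chords from these columns to their feet. By Lemma~\ref{lem:strip}(i), $\nm{A[s(x),s(x')]}\le(1+\eps+2\theta)\delta+4$.
\end{itemize}
By (N3), the part of the cover of $P$ between the two outermost points completes the subgraph.

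\emph{Case 2: some column $s=s(x)$ has height $h>\theta\delta$.}
Let $z$ be its foot. By Lemma~\ref{lem:strip}, every southern leaf $x'$ has $\nm{A[s,x']}\le3\delta+3$, and every northern leaf $y$ has $\nm{P[z,y]}\le3\delta+5$. By (N3), each leaf is within $9\delta<10h/\theta$ pieces of $s$ or $z$. It is therefore within $\theta h\le\theta\delta$ pieces of a mark of $s$.

Choose such a mark for each leaf. The covers of the paths of the fork, extended to these marks, show that the marks have a Steiner tree with at most $\delta+j\theta\delta+O(j)$ edges. A minimum such tree lies in $G[S]$. Connecting it back to the leaves gives at most $(1+2\eps)\delta+O(j)$ edges in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
First let $Q$ be a walk in $X$ with both ends on the skeleton. We claim that $K_0$ has a walk of weight $(1+O(\eps))\nm Q+O(1)$ between regions containing its ends.

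Cut $Q$ at its skeleton vertices into skeleton edges and chords. Group these greedily into \emph{segments}, each of which is either a maximal run of norm at most $D$ or a single chord of norm more than $D$. Two consecutive segments together have norm more than $D$. By (N1), there are at most $2\eps\nm Q+1$ segments, and their norms sum to at most $(1+2\eps)\nm Q$.

By (N2), a short segment can be replaced by one edge of $K_0$. A long segment is handled by Lemma~\ref{lem:fork}. Two regions containing the same host vertex are equal or adjacent, so each junction costs at most $1$. The additive loss is $O(1)$ per segment, and the claim follows.

Now take a minimum Steiner tree for $U$ in $G$. Split it at terminals and branch vertices into fewer than $2|U|$ paths. Choose a host vertex in each end region, taking $x_t$ for a terminal $t$, and replace the paths by walks using (N2). We obtain a tree $\tau$ mapped into $X$, with at most $|U|$ leaves. It consists of fewer than $2|U|$ walks, of total norm at most $\smt(G,U)+2|U|$.

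Cut $\tau$ at the vertices mapped to the skeleton, which include its leaves. The parts are skeleton edges, chords, and forks with between $3$ and $k$ leaves. A fork with $j$ leaves accounts for $j-2$ in the sum of $\deg(v)-2$ over the branch vertices $v$ of $\tau$. That sum is at most $|U|-2$, so these forks have at most $3|U|$ leaves in total.

The rest of $\tau$ splits, at branch vertices and terminals, into $O(|U|)$ walks with both ends on the skeleton. Their norms and the weights of the forks sum to at most $\smt(G,U)+O(|U|)$, by (N1). Apply Lemma~\ref{lem:fork} to the forks and the claim to the walks. Joining the results to each other and to the terminals costs $O(|U|)$ more.
\end{proof}

\section{Contraction decomposition and the algorithms}\label{sec:contract}

Let $S$ be given by Theorem~\ref{thm:spanner} and $\Gamma$ by Theorem~\ref{thm:qi}, and set $r=2cD$. Order $V(\Gamma)$ by Theorem~\ref{thm:wcol}, and let $\omega=O(r^3)$ be the resulting bound.

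For each $u\in S$ and each vertex weakly $r$-reachable from $u$, fix a path of $\Gamma$ that witnesses this. Let $\Gamma'$ be the union of these paths. It is planar, contains $S$, and has $(k/\eps)^{O(k)}\sigma$ vertices and edges.

For $x\in V(\Gamma')$, let $W(x)$ be the set of vertices weakly $r$-reachable from $x$ in $\Gamma'$. These are the \emph{hubs} of $x$; note that $x\in W(x)$ and $|W(x)|\le\omega$. The \emph{hub graph} $K$ has vertex set $V(\Gamma')$, and an edge $xw$ of weight $\dist_G(x,w)\le cr$ for each $w\in W(x)\setminus\{x\}$. Every edge of $\Gamma'$ is an edge of $K$.

\begin{lemma}\label{lem:hub}
For every $U\subseteq T$ with $|U|\le k$, we have $\smt(K,U)\le(1+O(\eps))\smt(G,U)+O(|U|)$.
\end{lemma}

\begin{proof}
Let $u,v\in S$ with $\dist_G(u,v)\le2D$. Replace each edge of a shortest $u$--$v$ path of $G$ by a path of length at most $c$ in $\Gamma$. The resulting walk has length at most $r$, so its smallest vertex $w$ is a hub of both $u$ and $v$. Moreover, $w$ is within $G$-distance $c^2$ of the shortest path. Hence $\dist_K(u,v)\le\dist_G(u,v)+2c^2$.

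Split an optimal tree for $U$ in $K_0$ into fewer than $2|U|$ paths at terminals and branch vertices. Cut each path into runs of weight between $D$ and $2D$, where the last run may be lighter. Replacing each run by a shortest path of $K$ adds at most $2c^2(\eps\cdot\smt(K_0,U)+2|U|)$. Now apply Theorem~\ref{thm:spanner}.
\end{proof}

\begin{lemma}\label{lem:contract}
We can find a set $F\subseteq E(K)$ of weight at most $\eps\sigma$ such that $\tw(K/F)\le(k/\eps)^{O(k)}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:cd} to $\Gamma'$, and let $E'$ be the smallest of the $\kappa$ sets. Let $F$ consist of $E'$ and of the edges from each endpoint of an edge of $E'$ to its hubs. The weight of $F$ is at most $(1+2\omega)cr|E(\Gamma')|/\kappa$. This is at most $\eps\sigma$ for a suitable $\kappa=(k/\eps)^{O(k)}$.

Regard each vertex $Z$ of $\Gamma'/E'$ as a subset of $V(\Gamma')$. Let $\Phi(Z)$ be the image of $\bigcup_{x\in Z}W(x)$ in $K/F$. If $|Z|=1$, then $|\Phi(Z)|\le\omega$. Otherwise $|\Phi(Z)|=1$, by the definition of $F$. Take a tree decomposition of $\Gamma'/E'$ of width $O(\kappa)$, and replace each $Z$ by $\Phi(Z)$. The bags now have size $O(\kappa\omega)$. Every edge of $K/F$ lies in a bag, because each edge of $K$ lies within some $W(x)$.

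It remains to check that the bags containing a given vertex form a subtree. Let $B_w=\{x:w\in W(x)\}$. This set contains $w$ and is connected in $\Gamma'$, since $w$ is a hub of every vertex on a witnessing path. If $xw$ is an edge of $K$, then $B_x$ and $B_w$ intersect.

A vertex of $K/F$ is a connected set $Y$ of $K$, so $\bigcup_{w\in Y}B_w$ is connected in $\Gamma'$. We have $Y\in\Phi(Z)$ exactly if $Z$ meets this union. These sets $Z$ induce a connected subgraph of $\Gamma'/E'$, so the bags containing them form a subtree.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tsp} and~\ref{thm:steiner}]
For Subset TSP, take $k=2$ and apply Lemma~\ref{lem:hub} to the $|T|$ pairs of consecutive terminals of an optimal tour. For Steiner Tree, take $k=2^{\lceil1/\eps\rceil}$ and apply it to the sets of Theorem~\ref{thm:bd}. In both cases the optimum in $K$ is at most $(1+O(\eps))\mathrm{OPT}+O(|T|)$. The spanner $G'$ is obtained by replacing each edge of $K$ by a shortest path of $G$.

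Contraction does not increase the optimum. We solve the instance on $K/F$ exactly, by standard dynamic programming in time $2^{O(w\log w)}n^{O(1)}$, where $w=\tw(K/F)$. Adding at most two copies of each edge of $F$ restores connectivity in $K$ and, for a tour, even degrees. This costs at most $2\eps\sigma\le2\eps\,\mathrm{OPT}$. Finally, we map the solution to $G$ and rescale $\eps$ by an absolute constant.
\end{proof}

\section{Hard formulas with monotone incidences}\label{sec:pcp}

A partial map $f$ between linearly ordered sets is \emph{increasing} if $x<y$ implies $f(x)<f(y)$ on its domain. Clauses have at most three literals, on distinct variables. A formula is \emph{$k$-monotone} if its clauses and its variables are linearly ordered, and its clause--variable incidences are partitioned into $k$ classes, each forming an increasing partial map. In particular, each variable occurs at most $k$ times.

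\begin{theorem}\label{thm:pcp}
There are constants $k$ and $\gamma_0>0$ such that it is NP-hard to distinguish satisfiable $k$-monotone formulas from those in which every assignment violates at least a $\gamma_0$ fraction of the clauses.
\end{theorem}

We use three known results. Distances between strings or functions are relative Hamming distances.

\begin{theorem}[Monotone expanders \cite{BY}]\label{thm:by}
There are constants $d_0$ and $c_0>0$ such that for every $N$ one can construct, in time $\poly(N)$, increasing partial maps $\psi_1,\dots,\psi_{d_0}$ of $[N]$ with $|\bigcup_t\psi_t(A)|\ge(1+c_0)|A|$ whenever $|A|\le N/2$.
\end{theorem}

The construction in~\cite{BY} is for large $N$; for bounded $N$, use one map for each pair. We need the following consequence. Label $[N]$ arbitrarily, and suppose that only $\beta N$ elements $i$ have a label different from that of some $\psi_t(i)$. Then all but $d_0\beta N/c_0$ elements carry the most frequent label. Indeed, every other label class $A$ has size at most $N/2$, so at least $c_0|A|$ pairs $(i,t)$ with $i\in A$ have $\psi_t(i)\notin A$.

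\begin{theorem}[Low-degree test \cite{FS}; see also \cite{HKSS}]\label{thm:ldt}
There is a constant $C_0\ge2$ such that the following holds for primes $p>C_0d$. Suppose that the restriction of $A\colon\F_p^m\to\F_p$ to a random line has expected distance $\beta$ from the univariate polynomials of degree at most $d$. Then $A$ is within distance $100\beta$ of a polynomial of total degree at most $d$.
\end{theorem}

\begin{theorem}[PCPs of proximity \cite{BGHSV,DR}]\label{thm:pcpp}
For every $\delta>0$ there is a constant $q$ with the following property. A circuit of size $s$ can be turned in polynomial time into a nonadaptive verifier that uses $O(\log s)$ random bits and reads $q$ bits from an input $x$ and a proof of length $\poly(s)$. If $x$ satisfies the circuit, then some proof is always accepted. If $x$ is $\delta$-far from every satisfying input, then every proof is rejected with probability at least $1/2$.
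\end{theorem}

\subsection{Circuit systems and probe systems}

A \emph{system} consists of a linearly ordered set of \emph{sites} and increasing partial maps $f_0,\dots,f_k$ on it, where $f_0$ is the identity. An assignment gives each site a bit string of length $s$. The test at a site $v$ may look at the strings of those sites $f_i(v)$ that are defined. There are two kinds of systems of \emph{size} $s$.
\begin{itemize}
\item In a \emph{circuit system}, the test at $v$ is a circuit of size at most $s$.
\item In a \emph{probe system}, the test draws $\rho$ uniformly from a common set $R$ with $|R|\le s$. The pair $(v,\rho)$ determines $q$ positions, and a predicate on the bits that the strings have at these positions.
\end{itemize}
The \emph{error} of an assignment is the probability that the test at a random site rejects. A transformation \emph{preserves the gap} if it keeps minimum error $0$ at $0$, and otherwise decreases the minimum error by at most a constant factor. In this section $k$ and $q$ are constants, and hidden constants may depend on them.

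\begin{lemma}\label{lem:toprobe}
A circuit system of size $s$ can be transformed in polynomial time, preserving the gap, into a probe system of size $\poly(s)$ with the same sites and maps.
\end{lemma}

\begin{proof}
Fix an explicit binary linear code of polynomial length and constant relative distance $2\delta_0$. For each site $v$, form a circuit that checks that its at most $k+1$ input blocks are codewords whose messages pass the test at $v$. Apply Theorem~\ref{thm:pcpp} to it with $\delta=\delta_0/(k+1)$. The new string at $v$ consists of the encoding of the old string and the proof for this verifier. Pad all verifiers to the same lengths and the same number of random bits.

Error $0$ is clearly preserved. Conversely, decode each block to a nearest codeword. If the decoded strings fail the old test at $v$, then the blocks are $\delta$-far from every satisfying input. The new test at $v$ then rejects with probability at least $1/2$.
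\end{proof}

\begin{lemma}\label{lem:tocircuit}
Let $d,m\ge1$ satisfy $\binom{m+d-1}{d}\ge s$, and let $p>C_0d$ be prime. A probe system of size $s$ with $N$ sites can be transformed, preserving the gap, into a circuit system of size $\poly(d,\log p)$ with $O(1)$ maps and $Ns(pm)^{O(m)}$ sites. The running time is polynomial in the last quantity.
\end{lemma}

\begin{proof}
The homogeneous polynomials of degree $d$ in $m$ variables form a space of dimension at least $s$. Since $d<p$, distinct ones define distinct functions on $\F_p^m$. By linear algebra, we can therefore assign a point of $\F_p^m$ to each of the $s$ positions so that every string is the list of values of such a polynomial at these points.

\emph{Construction.}
The new sites are the tuples $(v,\rho,u,\lambda,\eta,y)$, in lexicographic order. Here $v$ is an old site, $\rho\in R$, and
\begin{gather*}
u\in\F_p^m\setminus\{0\},\qquad\lambda=(\lambda_0,\dots,\lambda_q)\in\F_p^{q+1},\\
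\eta\in\{-1,\dots,m-1\}^m,\qquad y\in\{0,\dots,p(m^2+m)-1\}^m.
\end{gather*}
The vectors $y$ are also ordered lexicographically. Let $z_1,\dots,z_q$ be the points of the positions probed at $(v,\rho)$, and put
\[\xi=\lambda_0u+\lambda_1z_1+\dots+\lambda_qz_q\in\F_p^m.\]
A bar denotes the representative in $\{0,\dots,p-1\}^m$.

The string of a new site is read as a value $a\in\F_p$ and a tuple $g=(g_0,\dots,g_k)$ of polynomials of degree at most $d$ in $q+1$ variables. The circuit makes four checks. Indices $i$ with $f_i(v)$ undefined are ignored, and so are comparisons with sites that do not exist.
\begin{description}
\item[(T1)] The coefficients of $\lambda_1^d,\dots,\lambda_q^d$ in the polynomials $g_i$ are bits that satisfy the predicate of $(v,\rho)$.
\item[(T2)] For each $i$, the value $g_i(\lambda)$ equals the value $a$ at the site $(f_i(v),\rho,u,\lambda,\eta,y+\bar\xi+p\eta)$.
\item[(T3)] The tuple $g$ is the same at each site obtained by applying a map of Theorem~\ref{thm:by} to $(\lambda,\eta)$.
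\item[(T4)] The value $a$ is the same at each site obtained by applying a map of Theorem~\ref{thm:by} to $(\rho,u,\lambda,\eta)$.
\end{description}
The maps in (T3) and (T4) apply an increasing map to consecutive coordinates and fix the others, so they are increasing. The maps in (T2) apply $f_i$ to the first coordinate and translate $y$ by a vector determined by the earlier coordinates, so they are increasing too. The size bounds are immediate.

\emph{Completeness.}
Let $G_v$ be a homogeneous polynomial of degree $d$ that encodes the string of $v$. Set $a=G_v(y)$, and let $g_i$ be $G_{f_i(v)}(y+\xi)$, viewed as a polynomial in $\lambda$. The coefficient of $\lambda_j^d$ in $g_i$ is $G_{f_i(v)}(z_j)$. All checks pass if the old assignment has error $0$.

\emph{Soundness.}
Take an assignment of error $\beta$. Replace $g$ by its most frequent value among the sites with the same $(v,\rho,u,y)$. Replace $a$ by its most frequent value among the sites with the same $(v,y)$. By (T3), (T4), and Theorem~\ref{thm:by}, this changes an $O(\beta)$ fraction of the sites. All maps are injective, so (T1) and (T2) still fail on only an $O(\beta)$ fraction. We now write $g(v,\rho,u,y)$ and $a(v,y)$.

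We next pass from the integer box to $\F_p^m$. Choose $Y\in\{0,\dots,m^2-1\}^m$ uniformly. For each old site $v$ and each $y\in\F_p^m$, choose $\eta_{v,y}\in\{0,\dots,m-1\}^m$ uniformly and independently. Define
\[g^*(v,\rho,u,y)=g(v,\rho,u,\bar y+pY),\qquad A_v(y)=a(v,\bar y+pY+p\eta_{v,y}).\]
All these points lie in the box. Pick $(v,\rho,u,\lambda)$ and $y\in\F_p^m$ uniformly, and consider the equation
\begin{equation}\label{eq:compare}
g_i^*(\lambda)=A_{f_i(v)}(y+\xi).
\end{equation}
Write $\overline{y+\xi}=\bar y+\bar\xi-pe$ with $e\in\{0,1\}^m$. Then \eqref{eq:compare} is exactly check (T2) at the site
\[(v,\rho,u,\lambda,\ \eta_{f_i(v),y+\xi}-e,\ \bar y+pY).\]
Each site arises in this way with at most $(1+1/m)^{2m}<8$ times its uniform probability. The same bound applies to (T1). We can thus fix the random choices so that, with probability $1-O(\beta)$ over $(v,\rho,u,\lambda,y)$, the tuple $g^*$ passes (T1) and \eqref{eq:compare} holds for all $i$.

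Fix $v,\rho,\lambda_1,\dots,\lambda_q$. As $\lambda_0$ varies, $y+\xi$ runs through a uniformly random line, and $g_0^*$ is a polynomial of degree at most $d$ in $\lambda_0$. Apply Theorem~\ref{thm:ldt}, using \eqref{eq:compare} with $i=0$. We get polynomials $G_v$ of degree at most $d$ whose distance from $A_v$ is $O(\beta)$ on average over $v$.

The point $y+\xi$ is uniform and each $f_i$ is injective. So $g_i^*(\lambda)=G_{f_i(v)}(y+\xi)$ holds for all $i$ with probability $1-O(\beta)$. Both sides are polynomials of degree at most $d$ in $\lambda$, and distinct such polynomials agree on at most a $d/p\le1/2$ fraction of the points. Hence, for a $1-O(\beta)$ fraction of the tuples $(v,\rho,u,y)$, check (T1) passes and these equations are polynomial identities.

For such a tuple, the coefficient of $\lambda_j^d$ in $g_i^*$ is the degree-$d$ part of $G_{f_i(v)}$ evaluated at $z_j$. This does not depend on $u$ or $y$. Give each old site $v$ the string of values of the degree-$d$ part of $G_v$, replacing values outside $\{0,1\}$ by $0$. This assignment has error $O(\beta)$.
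\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcp}]
An instance of \textsc{Circuit-SAT} of size $n$ is a circuit system with one site and minimum error $0$ or $1$. Lemma~\ref{lem:toprobe} turns it into a probe system of size $s=\poly(n)$.

Apply Lemma~\ref{lem:tocircuit} with $d=\lceil\log s\rceil^2$, $m=1+\lceil\log s/\log\log s\rceil$, and $p=O(d)$. This is allowed, since $\binom{m+d-1}{m-1}\ge(d/(m-1))^{m-1}\ge s$. The number of sites grows by a factor $\poly(s)$. After another application of Lemma~\ref{lem:toprobe}, we have a probe system of size $\poly(\log n)$. Repeating both steps gives size $s'=\poly(\log\log n)$.

Now apply Lemma~\ref{lem:tocircuit} with $d=1$, $m=s'$, and $p=O(1)$. The number of sites grows by $2^{O(s'\log s')}=n^{o(1)}$, and the resulting circuit system has constant size. We used a constant number of transformations, so the number of maps and the gap are constant.

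Express each circuit by $O(1)$ clauses, with auxiliary variables belonging to its site. Order the clauses and the variables by their sites. Classify an incidence by the map $f_i$ that leads from the site of the clause to the site of the variable, and by the indices of the clause and the variable within their sites. There are $O(1)$ classes, and each is an increasing partial map. Every rejecting site has a violated clause, so the gap remains constant.
\end{proof}

\section{Lower bound for disk graphs}\label{sec:lower}

Fix $k\ge2$ as in Theorem~\ref{thm:pcp}, and let $\varphi$ be a $k$-monotone formula in which every variable occurs. We use \emph{small} disks of radius $3/2$, and \emph{large} disks of one common radius that is chosen later.

\subsection{The graph}

\paragraph*{Variables.}
Each variable gets a cycle on the vertices $0,\dots,4k-1$. Its \emph{false matching} consists of the edges $\{2i,2i+1\}$, and its \emph{true matching} consists of the other edges. Number the occurrences of the variable by $t=0,1,\dots$. The \emph{occurrence edge} of occurrence $t$ is $\{4t,4t+1\}$ if the literal is positive, and $\{4t+1,4t+2\}$ if it is negative. Thus an occurrence edge belongs to the matching that makes its literal false.

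To each end of an occurrence edge we attach a path ending in a vertex called a \emph{port}. To every other cycle vertex we attach a \emph{leaf}. Two adjacent cycle vertices both lead to ports only if they form an occurrence edge. The total number of leaves is a positive even number $2h$.

\paragraph*{Wires and clauses.}
Each port of a variable gadget starts a \emph{wire}, which is a path
\[\text{outer port}\ -\ \text{large disk}\ -\ \text{inner port}\ -\ \text{inner port}\ -\ \text{large disk}\ -\ \text{outer port}.\]
Its first three vertices form the first \emph{stage}, and its last three form the second stage. Each occurrence has two wires, which we call its entry and its exit. For each clause, order its occurrences cyclically. Join the last port of each exit wire to the last port of the next entry wire by a \emph{connector} edge. The occurrence edges of a clause, with their attached paths, wires, and connectors, then form a cycle, the \emph{clause cycle}.

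Splitting each incidence class into entries and exits gives $\kappa=2k$ classes of wires, numbered $1,\dots,\kappa$. Within a class, the order of the variables agrees with the order of the clauses. Ports and large disks inherit the class of their wire.

\paragraph*{Additional edges.}
Besides the edges above, the graph $G_0$ may contain edges between large disks. It may also contain \emph{foreign edges}, each joining a large disk to an outer port of the same stage and of a strictly smaller class. It has no other edges. The graph $G$ is $G_0$ together with $h$ \emph{linking vertices}, each adjacent to all leaves and possibly to other vertices. Note that $|V(G)|$ is linear in the number of clauses.

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then $G$ has a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Select the matchings of a satisfying assignment, all leaf edges, all attached paths, all wires, and all connectors. Leaves now have degree $1$, and all other vertices of $G_0$ have degree $2$.

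Suppose that the selected edges contain a cycle. It must use a matching edge, and it avoids the cycle vertices that carry leaves. So every matching edge on it is an occurrence edge, and it is a clause cycle. But then all literals of this clause are false, a contradiction. Hence the selected edges form $h$ paths between leaves, and the linking vertices join them into a Hamiltonian cycle.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ has a spanning closed walk of length $|V(G)|+\Delta$, then some assignment violates at most $k(8k+2)\Delta$ clauses.
\end{lemma}

\begin{proof}
List the vertices cyclically in the order of their first visits. At most $\Delta$ consecutive pairs are nonadjacent. Breaking the list at these pairs and deleting the linking vertices gives a spanning subgraph $F$ of $G_0$ that consists of at most $h+\Delta$ disjoint paths.

Define the \emph{excess} of a vertex $v$ as $1-\deg_F(v)$ if $v$ is a leaf, and as $2-\deg_F(v)$ otherwise. Excesses are nonnegative and sum to at most $2\Delta$.

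Fix a stage and a class $j$. Suppose that this stage has $w$ large disks of class at least $j$. Then it has $2w$ ports of class at least $j$. Each port has only one neighbor in $G_0$ that is not a large disk, so at least $2w-2\Delta$ edges of $F$ join these ports to large disks. All these edges end at the $w$ large disks of class at least $j$, whose total degree in $F$ is at most $2w$. Hence at most $2\Delta$ edges of $F$ join these disks to ports of class less than $j$. Summing over both stages and all $2k$ classes, $F$ has at most $8k\Delta$ foreign edges.

Call a vertex \emph{bad} if it has positive excess, or if it is a port incident to a foreign edge of $F$. There are at most $(8k+2)\Delta$ bad vertices. A port that is not bad uses both of its non-foreign edges.

In a variable gadget without bad vertices, $F$ contains all leaf edges and all attached paths. So it contains exactly one cycle edge at each cycle vertex, and these edges form the true or the false matching. Set the variable accordingly, and set all other variables arbitrarily.

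Consider a clause with no bad vertex in its wires or in the gadgets of its variables. If it were violated, then $F$ would contain its clause cycle, which is impossible. Each bad vertex affects at most $k$ clauses, and the lemma follows.
\end{proof}

\subsection{Realizing the wires}

The next lemma describes one stage. A wire $e$ has an outer height $a_e$ and an inner height $b_e$, and its large disk will be centered at height $c_e=(a_e+b_e)/2$. The integers $U_e$, $X_e$, and $U'_e$ will give tiny horizontal displacements of its three disks.

\begin{lemma}\label{lem:stage}
Let $H$ be a positive integer and $J=50\kappa^2H$. Suppose that each wire $e$, of class $j(e)$, has even heights $a_e\in[0,H]$ and $b_e\in[2j(e)J,\,2j(e)J+H]$. Suppose also that within each class the heights $a_e$ are distinct, the heights $b_e$ are distinct, and both give the same order. Then we can compute integers $U_e,X_e,U'_e$ of absolute value $\poly(\kappa,H)$ such that
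\[\Lambda(e,f)=U_f+X_e+(a_f-c_e)^2\qquad\text{and}\qquad\Lambda'(e,f)=U'_f-X_e+(b_f-c_e)^2\]
have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda(e,e)=\Lambda'(e,e)=0$.
\item $\Lambda(e,f)>0$ if $f\ne e$ and $j(f)\ge j(e)$.
\item $\Lambda'(e,f)>0$ if $f\ne e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=4\kappa JH$. Number the wires of class $j$ by increasing height, and define
\[P_1=3Ej,\qquad P_{t+1}=P_t+(a_{t+1}-a_t)(c_t+c_{t+1}).\]
Set $U_e=P_e-a_e^2$, and define $X_e$ and $U'_e$ by (i). Direct calculation gives, for all wires $e$ and $f$,
\begin{equation}\label{eq:lambda}
\Lambda(e,f)=P_f-P_e-2c_e(a_f-a_e),\qquad\Lambda(e,f)+\Lambda'(e,f)=2(c_f-c_e)^2.
\end{equation}

Let $e\ne f$ have the same class. Both identities telescope over the consecutive pairs $t,t+1$ between $e$ and $f$, and we get
\begin{align*}
\Lambda(e,f)&=\sum_t(a_{t+1}-a_t)\,|c_t+c_{t+1}-2c_e|>0,\\
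\Lambda'(e,f)&=\sum_t(b_{t+1}-b_t)\,|c_t+c_{t+1}-2c_e|>0.
\end{align*}

Now let the classes differ. We have $c_e\in[j(e)J,\,j(e)J+H]$, so $0\le c_e\le2\kappa J$. Hence $P_e-3Ej(e)\in[0,E]$ and $|2c_e(a_f-a_e)|\le E$. By \eqref{eq:lambda}, $\Lambda(e,f)$ is within $2E$ of $3E(j(f)-j(e))$. This proves (ii), and it shows that $\Lambda(e,f)\le3\kappa E=12\kappa^2JH$. Finally, $|c_f-c_e|\ge J/2$, so
\[\Lambda'(e,f)\ge J^2/2-12\kappa^2JH=13\kappa^2JH>0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:realize}
In polynomial time we can construct disks of two radii, with rational radii and centers, whose intersection graph is a graph $G$ as described above.
\end{lemma}

\begin{proof}
\emph{Variable gadgets.}
Place small disks at the vertices of a regular $4k$-gon of side slightly less than $3$. Add one more small disk radially outward from each vertex, at the same distance. If the side is close enough to $3$, these disks induce exactly the cycle with one pendant edge at each vertex.

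The radial rays diverge. So the pendants that must lead to ports can be continued by chains of small disks, first along the rays and then along curves that stay far from each other. We let these chains end horizontally on a common vertical line to the right. The ports are centered on this line at even heights, and all other centers are at least $1$ to the left of it.

After a perturbation, all centers are rational and no two disks are tangent. There are only finitely many gadget types. So there is a constant $\zeta\in(0,1/2]$ such that moving the ports by at most $\zeta$ changes no adjacency in any gadget.

\emph{Heights.}
Stack the variable gadgets vertically in the order of the variables, far enough apart to be disjoint. This defines the outer heights of the first stage. List the connectors in the order of the clauses, and give the two ports of the $i$-th connector the heights $6i$ and $6i+2$. These are the outer heights of the second stage.

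Choose $H=O(|\varphi|)$ so that all outer heights lie in $[0,H]$ and there are at most $H/4$ wires. In both stages, give the $i$-th wire of class $j$ the inner height $2jJ+4i$. By monotonicity of $\varphi$, Lemma~\ref{lem:stage} applies to each stage.

\emph{Placement.}
Choose a polynomially large integer $L$ such that all the integers from Lemma~\ref{lem:stage} have absolute value at most $\zeta L$. The large radius is $L+\frac1{4L}-\frac32$. In the first stage, center the outer port, the large disk, and the inner port of wire $e$ at
\[\Big(-L-\frac{U_e}{2L},\,a_e\Big),\qquad\Big(\frac{X_e}{2L},\,c_e\Big),\qquad\Big(L+\frac{U'_e}{2L},\,b_e\Big).\]
The variable gadgets are placed with their port line at $x=-L$.

The squared distance between the centers of the large disk of $e$ and the outer port of $f$ is
\[L^2+\Lambda(e,f)+\Big(\frac{U_f+X_e}{2L}\Big)^2,\]
and the last term is at most $1/4$. The squared sum of their radii is $L^2+\frac12+\frac1{16L^2}$. Since $\Lambda(e,f)$ is an integer, the two disks intersect exactly if $\Lambda(e,f)\le0$. In the same way, the large disk of $e$ meets the inner port of $f$ exactly if $\Lambda'(e,f)\le0$.

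By Lemma~\ref{lem:stage}, each large disk meets its own two ports, and any other port of this stage that it meets is an outer port of a smaller class. It misses every small disk whose center has $|x|\ge L+1$, and in particular all non-port disks of the variable gadgets.

Construct the second stage in the same way and reflect it in the line $x=L+1$. The two inner ports of a wire are then at distance at most $2+\zeta<3$, so they intersect. Inner ports of different wires differ in height by at least $4$, so they are disjoint. The outer ports of the second stage intersect exactly in the connector pairs. There are no other intersections between the stages. This realizes $G_0$.

Finally, take large disks centered at $(-L,1),\dots,(-L,h)$ as the linking vertices. For a large enough polynomial $L$, each of them contains all variable gadgets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
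Apply Lemma~\ref{lem:realize} to a formula from Theorem~\ref{thm:pcp} with $M$ clauses. If the formula is satisfiable, then $G$ is Hamiltonian by Lemma~\ref{lem:complete}. If every assignment violates at least $\gamma_0M$ clauses, then by Lemma~\ref{lem:sound} every spanning closed walk has length at least $|V(G)|+\gamma_0M/(k(8k+2))$. Since $k$ is a constant and $|V(G)|=O(M)$, this is at least $(1+\gamma)|V(G)|$ for a constant $\gamma>0$.
\end{proof}

\begin{remark}
The reduction relies on the fact that a tour must pay for every reuse of a large disk. A Steiner tree pays for a disk only once, so Theorem~\ref{thm:hard} says nothing about Steiner Tree on disk graphs. We have not tried to optimize the constants $C$ and $\gamma$, or the running time in Theorem~\ref{thm:steiner}, which is triple exponential in $1/\eps$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45(3), 1998.
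\bibitem{BGHSV} E.~Ben-Sasson, O.~Goldreich, P.~Harsha, M.~Sudan, and S.~Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. \emph{SIAM J. Comput.} 36(4), 2006.
\bibitem{BD} A.~Borchers and D.-Z. Du. The $k$-Steiner ratio in graphs. \emph{SIAM J. Comput.} 26(3), 1997.
\bibitem{BKM} G.~Borradaile, P.~Klein, and C.~Mathieu. An $O(n\log n)$ approximation scheme for Steiner tree in planar graphs. \emph{ACM Trans. Algorithms} 5(3), 2009.
\bibitem{BY} J.~Bourgain and A.~Yehudayoff. Expansion in $\mathrm{SL}_2(\mathbb{R})$ and monotone expanders. \emph{Geom. Funct. Anal.} 23(1), 2013.
\bibitem{CCTZ} H.-C. Chang, J.~Conroy, Z.~Tan, and D.~W. Zheng. Cutting planarians: planar emulators for string graphs. \emph{STOC} 2026. arXiv:2510.21700.
\bibitem{Davies} J.~Davies. String graphs are quasi-isometric to planar graphs. arXiv preprint, 2025.
\bibitem{DHM} E.~Demaine, M.~Hajiaghayi, and B.~Mohar. Approximation algorithms via contraction decomposition. \emph{Combinatorica} 30(5), 2010.
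\bibitem{DR} I.~Dinur and O.~Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. \emph{SIAM J. Comput.} 36(4), 2006.
\bibitem{DreyfusWagner} S.~Dreyfus and R.~Wagner. The Steiner problem in graphs. \emph{Networks} 1(3), 1971.
\bibitem{DW} Z.~Dvir and A.~Wigderson. Monotone expanders: constructions and applications. \emph{Theory Comput.} 6, 2010.
\bibitem{EJS} T.~Erlebach, K.~Jansen, and E.~Seidel. Polynomial-time approximation schemes for geometric intersection graphs. \emph{SIAM J. Comput.} 34(6), 2005.
\bibitem{FS} K.~Friedl and M.~Sudan. Some improvements to total degree tests. \emph{ISTCS} 1995.
\bibitem{HKSS} P.~Harsha, M.~Kumar, R.~Saptharishi, and M.~Sudan. An improved line-point low-degree test. arXiv:2311.12752.
\bibitem{wcol} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.} 66, 2017.
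\bibitem{KM} S.~Kisfaludi-Bak and D.~Marx. Approximation schemes for Subset TSP and Steiner Tree on geometric intersection graphs. \emph{STOC} 2026. arXiv:2603.26397.
\bibitem{Klein06} P.~Klein. A subset spanner for planar graphs, with application to subset TSP. \emph{STOC} 2006.
\bibitem{Klein08} P.~Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. \emph{SIAM J. Comput.} 37(6), 2008.
\end{thebibliography}

\end{document}
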